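\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\iO}{\int_\Omega}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1.}\ }

\title{The anisotropic Cahn--Hilliard equation\\ with degenerate mobility:\\
Finite-energy solutions in bounded domains}
\author{Claude}
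\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We construct global weak solutions of the anisotropic Cahn--Hilliard equation with degenerate mobility in convex domains and in $C^{1,1}$ domains, under the natural boundary conditions. The anisotropy may be any convex one, including a crystalline one. The mobility may vanish at the pure phases to any order $m<3$, and the initial datum only needs to have finite energy. The existing theory required periodic boundary conditions, a strongly convex $C^{1,1}$ anisotropy and finite initial entropy. The solutions dissipate the energy, belong to $L^6(0,T;W^{1,6})$ and, for strongly convex anisotropies and $m\le1$, also to $L^3(0,T;H^2)$. In place of the entropy estimate we use an anisotropic inequality of Bernis type, which we prove in every dimension for the optimal range $1/2<m<3$.
\end{abstract}

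\section{Introduction}

The Cahn--Hilliard equation describes how a binary mixture separates into two phases. Its unknown is a conserved order parameter $\ph$, and the values $\pm1$ represent the pure phases. In a crystalline solid the cost of an interface depends on its orientation. With the interface width scaled to one, the free energy is then
\[
 \cE(\ph)=\iO A(\nabla\ph)+\psi(\ph),
\]
where $\psi$ is a double-well potential and $A=\frac12\gamma^2$ for a convex, positively one-homogeneous surface tension $\gamma$. Faceted crystals correspond to piecewise linear $\gamma$, for which $A$ is neither differentiable nor strictly convex. Motion by surface diffusion is modeled by a gradient flow of $\cE$ whose mobility $b(\ph)$ vanishes in the pure phases \cite{TC,CEN}. The usual choices are $b(\ph)=(1-\ph^2)^m$ with $m=1$ or $m=2$.

For $A=\frac12|\cdot|^2$, Elliott and Garcke \cite{EG} obtained weak solutions in convex and in $C^{1,1}$ domains. They combined the energy estimate with an estimate for the entropy $\iO\Phi(\ph)$, where $\Phi''=1/b$. Later isotropic results include a weaker notion of solution on the torus \cite{DD} and a minimizing movement construction in nonconvex domains \cite{Mu}. For an isotropic model with a singular gradient energy, Conti, Giorgini and Ricchi \cite{CGR} recently obtained second-order bounds from the energy dissipation in convex domains.

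Anisotropic energies were treated in \cite{GKNZ,GKW} for nondegenerate mobilities, and a particular anisotropy with degenerate mobility in \cite{Dz}. The closest earlier work is that of Garcke, Knopf and Signori \cite{GKS}. They proved existence for all $m\ge1$, provided that $\Omega$ is a flat torus, $A$ is strongly convex and of class $C^{1,1}$, and the initial entropy is finite. Elbar and Poiatti \cite{EP} studied a mobility that degenerates in one phase, also on the torus and for strongly convex $A$.

These restrictions come from the entropy method. The entropy production is $-\iO\nabla\mu\cdot\nabla\ph$, where $\mu$ is the chemical potential. Integrating by parts creates the term $\int_{\partial\Omega}\mu\,\partial_\nu\ph$, which the natural condition $A'(\nabla\ph)\cdot\nu=0$ does not remove. The remaining term controls $D^2\ph$ only if $A$ is strongly convex. Finally, for $m\ge2$ the entropy is infinite as soon as a pure phase occupies a set of positive measure.

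We remove all three restrictions for $m<3$ by using the energy dissipation alone. With $w=-\dv A'(\nabla\ph)$, the underlying inequality is
\begin{equation}\label{model}
 \iO(1-\ph^2)^{m-4}|\nabla\ph|^6+(1-\ph^2)^{m-1}|w|^3
 \le C\Big(1+\iO(1-\ph^2)^m|\nabla w|^2\Big).
\end{equation}
Its constant does not depend on the ellipticity or smoothness of $A$, and its proof needs only the natural boundary condition. Inequalities of this kind were introduced for the thin-film equation by Bernis \cite{Be}, for $d=1$ and $1/2<m<3$. Gr\"un \cite{Gr} extended them to convex domains in higher dimensions, for $2-\sqrt{8/(8+d)}<m<3$; see also \cite[Theorem A.3]{DF} and \cite{LN}. We follow their strategy of combining weighted integrations by parts. We also use the anisotropic Bochner--Reilly formula, as in \cite{ACCFM}, and an identity of Rellich type. Our choice of multipliers gives the whole range $1/2<m<3$ in every dimension, which appears to be new even in the isotropic case.

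The problem reads as follows. Let $Q=\Omega\times(0,T)$ and let $\nu$ be the outer unit normal. We consider
\begin{subequations}\label{sys}
\begin{alignat}{2}
 &\partial_t\ph+\dv J=0,\qquad J=-b(\ph)\nabla\mu &&\text{in }Q,\\
 &\mu=-\dv V+\psi'(\ph),\qquad V\in\partial A(\nabla\ph)\qquad&&\text{in }Q,\\
 &J\cdot\nu=V\cdot\nu=0&&\text{on }\partial\Omega\times(0,T),\\
 &\ph|_{t=0}=\ph_0&&\text{in }\Omega.
\end{alignat}
\end{subequations}
Section 2 lists the assumptions, and Section 3 states the results. Existence is proved in Section 4 and the additional properties in Section 5. The Appendix contains a smoothing lemma and shows that the range of $m$ in \eqref{model} is optimal.

\section{Preliminaries}

\subsection{Assumptions}
We write $\rho(r)=1-r^2$.
\begin{enumerate}[label=(A\arabic*)]
\item $T>0$, $d\ge1$, and $\Omega$ is a bounded convex domain in $\R^d$, a bounded $C^{1,1}$ domain in $\R^d$, or a flat $d$-dimensional torus. On the torus, all boundary terms and boundary conditions are omitted.
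\item $A:\R^d\to\R$ is convex, positively two-homogeneous and positive on $\R^d\setminus\{0\}$.
\item $\psi\in C([-1,1])\cap C^2((-1,1))$, and $\psi''$ is bounded from below. We fix $K\ge0$ such that $\psi_1(r):=\psi(r)+\frac K2r^2$ satisfies $\psi_1''\ge1$.
\item $b\in C([-1,1])$, $b(\pm1)=0$, and $b\ge b_0\rho^m$ for some $b_0>0$ and $m\in(\frac12,3)$.
\end{enumerate}
By (A2), $A(p)$ is comparable to $|p|^2$, and each $v\in\partial A(p)$ satisfies $v\cdot p=2A(p)$ and $|v|\le C|p|$. As (A4) requires only a lower bound, it covers $b=\rho^n$ for all $0<n<3$. Two of the additional statements use the following condition. It follows from the hypotheses of \cite{GKS} when $m<3$.
\begin{enumerate}[label=(A\arabic*),start=5]
\item $m\ge1$, $b=\rho^mB$ with a positive $B\in C^1([-1,1])$, and $b\psi''$ is bounded.
\end{enumerate}

\subsection{Notation}
We call $A$ strongly convex if $A-\frac{c_A}2|\cdot|^2$ is convex for some $c_A>0$. The entropy density $\Phi$ is given by $\Phi''=1/b$ and $\Phi(0)=\Phi'(0)=0$, and $\Phi(\pm1)\in(0,\infty]$ are its limits. We set $\sigma(x)=\dist(x,\R^d\setminus\Omega)$, and $\sigma\equiv1$ on the torus. We fix a smooth nondecreasing function $\chi$ with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$. For a function $\ph$ on $Q$, the mixed region is $P=\{|\ph|<1\}\subset Q$. Expressions that are defined only on $P$ are extended by zero.

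\section{Main results}

\begin{theorem}\label{thm1}
Assume (A1)--(A4), and let $\ph_0\in H^1(\Omega)$ with $|\ph_0|\le1$ a.e. Then \eqref{sys} has a weak solution $(\ph,V,w,J)$ in the following sense.
\begin{enumerate}[label=\textnormal{(\roman*)},leftmargin=*]
\item We have $J\in L^2(Q;\R^d)$, $\ph(0)=\ph_0$ and
\[
 \ph\in H^1(0,T;H^1(\Omega)^*)\cap C([0,T];L^2(\Omega))\cap L^\infty(0,T;H^1(\Omega))\cap L^6(0,T;W^{1,6}(\Omega)).
\]
Almost everywhere, $|\ph|\le1$ and $V\in\partial A(\nabla\ph)$. The functions $w$ and $J$ vanish outside $P$, and
\begin{equation}\label{bernis}
 \int_P\rho(\ph)^{m-4}|\nabla\ph|^6+\rho(\ph)^{m-1}|w|^3<\infty.
\end{equation}
\item For a.e.\ $t$, all $\xi\in H^1(\Omega)$ and all $g\in C^1([-1,1])$ with $g(\pm1)=0$,
\begin{align}
 \langle\partial_t\ph,\xi\rangle&=\iO J\cdot\nabla\xi,\label{wf1}\\
 \iO g(\ph)w\,\xi&=\iO g(\ph)V\cdot\nabla\xi+g'(\ph)\,\xi\,V\cdot\nabla\ph.\label{wf2}
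\end{align}
The function $\mu:=w+\psi'(\ph)$ satisfies $J=-b(\ph)\nabla\mu$ on $P$. This means that for all $g\in C_c^1((-1,1))$ we have $g(\ph)\mu\in L^2(0,T;H^1(\Omega))$ and
\begin{equation}\label{wf3}
 \nabla\big(g(\ph)\mu\big)=g'(\ph)\mu\nabla\ph-\frac{g(\ph)}{b(\ph)}J.
\end{equation}
\item For $t_1=0$ and for a.e.\ $t_1\in(0,T)$, and for all $t_2\in(t_1,T]$,
\begin{equation}\label{energy}
 \cE(\ph(t_2))+\int_{t_1}^{t_2}\!\!\iO\frac{|J|^2}{b(\ph)}\le\cE(\ph(t_1)).
\end{equation}
\item The condition $V\cdot\nu=0$ holds on the whole boundary, including the part where $|\ph|=1$: for a.e.\ $t$ and all $\xi\in C^1(\overline\Omega)$,
\begin{equation}\label{bc}
 \lim_{\eps\to0}\frac1\eps\int_{\{\sigma<\eps\}}\xi\,V\cdot\nabla\sigma=0.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm2}
The solution constructed for Theorem \ref{thm1} has the following further properties.
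\begin{enumerate}[label=\textnormal{(\roman*)},leftmargin=*]
\item If $m\le1$, then $w\in L^3(Q)$ and \eqref{wf2} also holds for $g\equiv1$.
\item If $A$ is strongly convex, then $\Theta(\ph)\in L^3(0,T;H^2(\Omega))$, where $\Theta'=\rho^{(m-1)/3}$. If in addition $m\le1$, then $\ph\in L^3(0,T;H^2(\Omega))$.
\item If (A5) holds, then $b(\ph)w\in L^2(0,T;H^1(\Omega))$. For a.e.\ $t$ and all $\eta\in H^1(\Omega;\R^d)$ with $\eta\cdot\nu=0$ on $\partial\Omega$,
\begin{equation}\label{eg}
 \iO J\cdot\eta=\iO w\dv\big(b(\ph)\eta\big)-b(\ph)\psi''(\ph)\nabla\ph\cdot\eta.
\end{equation}
\item Suppose that (A5) holds, that $A$ is strongly convex and $C^{1,1}$, and that $\Phi(\ph_0)\in L^1(\Omega)$. Then $\sigma D^2\ph\in L^2(Q)$. On the torus, moreover, $V\in L^2(0,T;H^1(\Omega))$, $w\in L^2(Q)$, and \eqref{wf2} holds for $g\equiv1$.
\end{enumerate}
\end{theorem}

The identities \eqref{wf1}, \eqref{eg} and \eqref{wf2} with $g\equiv1$ form the weak formulation of \cite{GKS}, which is modeled on \cite{EG}. For $m=1$, which includes $b=1-\ph^2$ with the logarithmic potential, we thus obtain this formulation in bounded domains, and $L^2(0,T;H^2)$ improves to $L^3(0,T;H^2)$. For $1\le m<3$, parts (iii) and (iv) recover \cite[Theorem 3.1]{GKS}, together with the new properties \eqref{bernis} and \eqref{energy}. The one exception is the assertion $\psi'(\ph)\in L^2(Q)$ made there, which fails for $\ph_0\equiv1$ and the logarithmic potential.

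We do not improve on \cite{GKS} for $m\ge3$. In that range \eqref{model} is false (Proposition \ref{sharp}), and existence in bounded domains remains open. We also leave open uniqueness and, for $m>1$, an unweighted $H^2$ bound up to the boundary.

\section{Existence of a weak solution}

We discretize in time and keep the approximations away from the pure phases by an obstacle. Each time step solves an elliptic obstacle problem, for which we prove a version of \eqref{model}. This estimate provides the compactness needed to pass to the limit.

\subsection{Approximation scheme}
For $\delta\in(0,\frac12)$ put
\[
 I_\delta=[-1+\delta,1-\delta],\qquad \cK_\delta=\{v\in H^1(\Omega):v\in I_\delta\text{ a.e.}\}.
\]
Choose a step $\tau=T/N\le\delta$ with $\tau\max_{I_\delta}|\Phi'|^2\le1$. The last condition is used only for Theorem \ref{thm2}(iv). For $F\in L^2(\Omega)$ define the strictly convex functional
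\[
 \cF_F(v)=\iO A(\nabla v)+\psi_1(v)-Fv\qquad(v\in\cK_\delta).
\]
Starting from $\ph^0=(1-\delta)\ph_0$, we use the usual convex splitting of $\psi$. For $k=1,\dots,N$ we seek $\ph^k\in\cK_\delta$ and $\mu^k\in H^1(\Omega)$ such that
\begin{align}
 &\iO\frac{\ph^k-\ph^{k-1}}\tau\,\xi+b(\ph^k)\nabla\mu^k\cdot\nabla\xi+\tau\mu^k\xi=0\quad\text{for all }\xi\in H^1(\Omega),\label{s1}\\
 &\ph^k\text{ minimizes }\cF_{F^k}\text{ on }\cK_\delta,\quad\text{where }F^k=\mu^k+K\ph^{k-1}.\label{s2}
\end{align}

\begin{lemma}
The scheme \eqref{s1}--\eqref{s2} has a solution, and
\begin{equation}\label{den}
 \cE(\ph^k)+\tau\iO\big(b(\ph^k)|\nabla\mu^k|^2+\tau|\mu^k|^2\big)\le\cE(\ph^{k-1}).
\end{equation}
\end{lemma}

\begin{proof}
Let $Z=\{z\in L^2(\Omega):z\in I_\delta\text{ a.e.}\}$. For $z\in Z$ let $R_z$ be the solution operator of $-\dv(b(z)\nabla\,\cdot\,)+\tau$ with natural boundary condition. It is symmetric and nonnegative on $L^2(\Omega)$. Since $b$ is continuous and positive on $I_\delta$, the map $(z,h)\mapsto R_zh$ is continuous from $Z\times L^2(\Omega)$ to $H^1(\Omega)$. The strictly convex functional
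\[
 \cF_{K\ph^{k-1}}(v)+\frac1{2\tau}\iO(v-\ph^{k-1})R_z(v-\ph^{k-1})
\]
has a unique minimizer $v_z\in\cK_\delta$. Comparison with $\ph^{k-1}$ bounds $v_z$ in $H^1(\Omega)$ independently of $z$. If $z_i\to z$ in $Z$, then every weak cluster point of $(v_{z_i})$ is a minimizer for $z$, by lower semicontinuity. So $z\mapsto v_z$ is a continuous compact map of $Z$ into itself, and Schauder's theorem gives a fixed point $\ph^k$.

Put $\mu^k=-\tau^{-1}R_{\ph^k}(\ph^k-\ph^{k-1})$. Then \eqref{s1} holds. The quadratic term above has derivative $-\mu^k$ at $\ph^k$, so \eqref{s2} follows by convexity. To obtain \eqref{den}, combine $\cF_{F^k}(\ph^k)\le\cF_{F^k}(\ph^{k-1})$, the inequality $2\ph^{k-1}(\ph^k-\ph^{k-1})\le(\ph^k)^2-(\ph^{k-1})^2$, and \eqref{s1} with $\xi=\mu^k$.
\end{proof}

\subsection{A weighted elliptic estimate}
In this subsection, $c$ and $C$ denote positive constants that depend only on $m$, $\Omega$ and $A$. We begin with smooth data. Let $\Omega_j$, $X$ and $A_j$ be as in Lemma \ref{smooth}.

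\begin{lemma}\label{key}
Fix $j$ and write $O=\Omega_j$. Let $F\in C^\infty(\overline O)$ and let $\Psi\in C^\infty(\R)$ be convex. Suppose that $u\in H^1(O)$, with $\|u\|_{L^\infty}<1$, is a weak solution of
\begin{equation}\label{ell}
 \dv A_j'(\nabla u)=\ell:=\Psi'(u)-F\quad\text{in }O,\qquad A_j'(\nabla u)\cdot\nu=0\quad\text{on }\partial O.
\end{equation}
Write $\rho=\rho(u)$ and $\cD=1+\int_O\rho^m|\nabla F|^2$. Then $u\in H^2(O)$ and
\begin{equation}\label{e1}
 \int_O\rho^{m-4}|\nabla u|^6+\rho^{m-1}|\ell|^3\le C\cD.
\end{equation}
If $A$ is strongly convex, then
\begin{equation}\label{e2}
 \int_O\rho^{2(m-1)/3}|D^2u|^2\le C\cD^{2/3}.
\end{equation}
If $A$ is strongly convex and $C^{1,1}$, then
\begin{equation}\label{e3}
 c\int_O\sigma^2|D^2u|^2\le\int_O\sigma^2\nabla F\cdot\nabla u+C\int_O|\nabla u|^2.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: Pointwise identities.}
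We use the following case of \cite[Theorem 2]{Li}, or its interior version on the torus. If a continuous field $\mathbf a$ is $C^1$ away from the origin, with bounded and uniformly positive definite derivative, then bounded weak solutions of the conormal problem for $\dv\mathbf a(\nabla u)\in L^\infty$ in a smooth domain are $C^{1,\beta}$ up to the boundary. Hence $u,\ell\in C^1(\overline O)$. On the relatively open set $U=\{x\in\overline O:\nabla u(x)\ne0\}$ the equation has smooth, uniformly elliptic coefficients. There $u$ is smooth up to the boundary by the classical local theory \cite{LU}.

Put $V=A_j'(\nabla u)$ and $\Gamma=V\cdot\nabla u=2A_j(\nabla u)$, so that $c|\nabla u|^2\le\Gamma\le C|\nabla u|^2$ and $|V|^2\le C\Gamma$. On $U$ define
\[
 M=A_j''(\nabla u),\quad S=M^{1/2}D^2u\,M^{1/2},\quad e=\Gamma^{-1/2}M^{1/2}\nabla u,\quad s=e\cdot Se,\quad W=(V\cdot\nabla)V.
\]
Homogeneity gives $V=M\nabla u$. Hence $|e|=1$ and $|s|\le|Se|\le|S|$, where $|S|$ is the Frobenius norm. Moreover, $DV=MD^2u$, $\nabla\Gamma=2D^2u\,V$ and $W=MD^2u\,V$. Therefore
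\begin{equation}\label{id}
 V\cdot\nabla\Gamma=2\Gamma s,\quad W\cdot\nabla u=\Gamma s,\quad W\cdot\nabla\Gamma=2\Gamma|Se|^2,\quad \dv W=|S|^2+V\cdot\nabla\ell.
\end{equation}
The convexity of $\Psi$ gives
\begin{equation}\label{sign}
 -V\cdot\nabla\ell=V\cdot\nabla F-\Psi''(u)\Gamma\le V\cdot\nabla F.
\end{equation}
On $U\cap\partial O$ the field $V$ is tangential. Differentiating $V\cdot\nu=0$ in the direction $V$ and using Lemma \ref{smooth}, we find
\begin{equation}\label{bd}
 W\cdot\nu=-V\cdot D\nu\,V\le C\,\Gamma\,X\cdot\nu.
\end{equation}

\emph{Step 2: The divergence theorem on $U$.}
In this step, $C_u$ may depend on all the data of \eqref{ell} and on $u$. Let $\chi_\eps=\chi(\Gamma/\eps)$ and apply the divergence theorem to $\chi_\eps W\in C^1(\overline O)$. Since $W\cdot\nabla\chi_\eps\ge0$, \eqref{id} and \eqref{bd} give $\int\chi_\eps|S|^2\le C_u$. Thus $S\in L^2(U)$. The fields $\chi_\eps\nabla u$ converge uniformly to $\nabla u$, and their derivatives are bounded by $C_u|S|\mathbf 1_U$. So $u\in H^2(O)$, with $D^2u=0$ a.e.\ outside $U$.

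Now let $Y\in C^1(U;\R^d)$ satisfy $|Y|\le C_u|\nabla u|(1+|S|)$, $|\dv Y|\le C_u(1+|S|^2)$ and $|Y\cdot\nu|\le C_u$. Then $|Y\cdot\nabla\chi_\eps|\le C_u(1+|S|^2)\mathbf 1_{\{\eps\le\Gamma\le2\eps\}}$, which tends to zero in $L^1$. Consequently,
\[
 \int_U\dv Y=\int_{U\cap\partial O}Y\cdot\nu.
\]
All fields used below are of this kind. Integrals involving $s$, $S$ or $W$ are taken over $U$.

\emph{Step 3: A positive definite combination.}
Let $\kappa=m-2\in(-\frac32,1)$, $f=\rho^\kappa$ and $a=\rho'(u)\Gamma/\rho$. Then $V\cdot\nabla f=\kappa fa$. From \eqref{id} and $\rho''=-2$ we obtain
\begin{align}
 \dv(-f\Gamma aV)&=f\Gamma\big[(1-\kappa)a^2-4as-a\ell+2\Gamma^2/\rho\big],\label{y1}\\
 \dv(f\Gamma\ell V)&=f\Gamma\big[\kappa a\ell+2s\ell+\ell^2+V\cdot\nabla\ell\big],\label{y2}\\
 \dv(f\Gamma W)&=f\Gamma\big[\kappa as+2|Se|^2+|S|^2+V\cdot\nabla\ell\big].\label{y3}
\end{align}
Multiply \eqref{y1} by $\alpha>0$ and \eqref{y2} by $\lambda\in(0,3)$, add \eqref{y3}, and integrate. The first two fields are tangential. By $2|Se|^2+|S|^2\ge3s^2$, \eqref{sign} and \eqref{bd},
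\begin{equation}\label{comb}
 \int f\Gamma\big[q+2\alpha\Gamma^2/\rho\big]\le(1+\lambda)\int f\Gamma\,V\cdot\nabla F+C\cR,
 \qquad\cR:=\int_{\partial O}f\Gamma^2X\cdot\nu.
\end{equation}
Here $q$ is the quadratic form
\begin{align*}
 q&=\alpha\big[(1-\kappa)a^2-4as-a\ell\big]+\lambda\big[\kappa a\ell+2s\ell+\ell^2\big]+\kappa as+3s^2\\
 &=\lambda\Big(\ell+s+\frac{\kappa\lambda-\alpha}{2\lambda}a\Big)^2
 +(3-\lambda)\Big(s+\frac{\kappa(1-\lambda)-3\alpha}{2(3-\lambda)}a\Big)^2+\Lambda a^2,\\
 \Lambda&=\alpha(1-\kappa)-\frac{(\kappa\lambda-\alpha)^2}{4\lambda}-\frac{(\kappa(1-\lambda)-3\alpha)^2}{4(3-\lambda)}.
\end{align*}
We choose the multipliers as follows:
\begin{alignat*}{4}
 &\text{for }-\tfrac32<\kappa\le0:\quad&&\lambda=\tfrac32,\quad&&\alpha=\tfrac3{10}(1-\kappa),\quad&&\text{so that }\Lambda=\tfrac1{60}(3+2\kappa)(3-8\kappa);\\
 &\text{for }0<\kappa<1:&&\lambda=\tfrac14,&&\alpha=\tfrac14\kappa,&&\text{so that }\Lambda=\tfrac14\kappa(1-\kappa).
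\end{alignat*}
In both cases $\Lambda>0$, and hence $q\ge c(a^2+s^2+\ell^2)$. Since $\rho'(u)^2+\rho\ge1$, we also have $a^2+\Gamma^2/\rho\ge\Gamma^2/\rho^2$. Define the finite quantity
\[
 \cB=\int\rho^{m-4}\Gamma^3+\rho^{m-2}\Gamma(s^2+\ell^2).
\]
As $f\Gamma|V||\nabla F|\le C(\rho^{m-4}\Gamma^3)^{1/2}\rho^{m/2}|\nabla F|$, inequality \eqref{comb} yields
\begin{equation}\label{B}
 \cB\le C\cB^{1/2}\cD^{1/2}+C\cR.
\end{equation}

\emph{Step 4: The boundary term.}
We have $\dv(f\Gamma V)=f\Gamma(\kappa a+2s+\ell)$. The terms containing $X\cdot D^2u\,V$ cancel in the Rellich-type identity
\begin{multline*}
 \dv\big(f\Gamma^2X-4f\Gamma(X\cdot\nabla u)V\big)\\
 =f\Gamma\big[-(X\cdot\nabla u)(3\kappa a+8s+4\ell)+\Gamma\dv X-4\nabla u\cdot(V\cdot\nabla)X\big].
\end{multline*}
The boundary flux of this field is exactly $\cR$. By H\"older's inequality,
\[
 \int f\Gamma^2\le\Big(\int\rho^{m-4}\Gamma^3\Big)^{2/3}\Big(\int\rho^{m+2}\Big)^{1/3}\le C\cB^{2/3}.
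\]
Using $|a|\le2\Gamma/\rho$, we infer
\[
 \cR\le C\cB^{1/2}\Big(\int f\Gamma^2\Big)^{1/2}+C\int f\Gamma^2\le C(\cB^{5/6}+\cB^{2/3}).
\]
Together with \eqref{B} and Young's inequality, this gives
\begin{equation}\label{BR}
 \cB+\cR\le C\cD.
\end{equation}
No bound on $M$ has entered the constants. Next we test \eqref{ell} with $\rho^{m-1}|\ell|\ell$ and use \eqref{sign}:
\[
 \int_O\rho^{m-1}|\ell|^3\le C\int\rho^{m-2}\Gamma\ell^2+2\int\rho^{m-1}|\ell||V||\nabla F|\le C\cB+C\cB^{1/2}\cD^{1/2}.
\]
This proves \eqref{e1}.

\emph{Step 5: Second derivatives.}
Let $\theta=2(m-1)/3$ and $h=\rho^\theta$. By \eqref{id},
\[
 \dv\big(h(W-\ell V)\big)=h\big[|S|^2-\ell^2+\theta a(s-\ell)\big].
\]
With $|s|\le|S|$ and \eqref{bd}, it follows that
\[
 \int h|S|^2\le C\int h(\ell^2+a^2)+C\int_{\partial O}h\,\Gamma\,X\cdot\nu.
\]
Since $\theta-2=2(m-4)/3$, H\"older's inequality and \eqref{e1} bound the first integral on the right by $C\cD^{2/3}$. Since $h^2\le f$, the second is at most $\cR^{1/2}(\int_O\dv X)^{1/2}\le C\cD^{1/2}$. If $A$ is strongly convex, then $M\ge cI$ and $|S|\ge c|D^2u|$. This proves \eqref{e2}.

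Finally, suppose that $cI\le M\le CI$. We test $\dv\partial_iV=\partial_i\ell$ with $\sigma^2\partial_iu$, which has zero trace, and sum over $i$:
\[
 \int\sigma^2\nabla F\cdot\nabla u\ge-\int\sigma^2\nabla\ell\cdot\nabla u
 =\sum_i\int M\nabla\partial_iu\cdot\nabla(\sigma^2\partial_iu)
 \ge c\int\sigma^2|D^2u|^2-C\int|\nabla u|^2.
\]
This is \eqref{e3}.
\end{proof}

\begin{remark}
Step 3 also works with $\rho(r)=r$. The term $2\Gamma^2/\rho$ is then absent and $a=\Gamma/u$. Take $A=\frac12|\cdot|^2$, $\Psi=0$ and a smooth bounded convex domain, so that $X=0$. For smooth $u>0$ with $\partial_\nu u=0$ we obtain
\[
 \int u^{m-4}|\nabla u|^6+u^{m-2}|\nabla u|^2|\Delta u|^2\le C(m)\int u^m|\nabla\Delta u|^2\qquad(\tfrac12<m<3),
\]
with a constant independent of the dimension and the domain. This extends Gr\"un's bound for these terms \cite{Gr} to Bernis' one-dimensional range.
\end{remark}

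We now transfer the estimate to the obstacle problem with the original data.

\begin{proposition}\label{obst}
Let $F\in H^1(\Omega)$, and let $\ph$ minimize $\cF_F$ on $\cK_\delta$. Then there are $V\in L^6(\Omega;\R^d)$ and $w\in L^3(\Omega)$ with $V\in\partial A(\nabla\ph)$ a.e.\ and
\begin{equation}\label{EL}
 \iO V\cdot\nabla\xi=\iO w\xi\quad\text{for all }\xi\in H^1(\Omega),\qquad
 w=F-\psi_1'(\ph)\quad\text{a.e.\ in }\{|\ph|<1-\delta\}.
\end{equation}
The estimates \eqref{e1}--\eqref{e3} hold, under the same conditions on $A$, with $(O,u,\ell)$ replaced by $(\Omega,\ph,-w)$. Their constants do not depend on $\delta$.
\end{proposition}

\begin{proof}
Extend $F$ and $\ph$ to $H^1(\R^d)$, keeping the values of $\ph$ in $I_\delta$; on the torus no extension is needed. Choose smooth bounded $F_j\to F$ in $H^1$, and put $r_j=1-\delta+\delta/(2j)$. Choose $\Psi_j\in C^\infty(\R)$ such that $\Psi_j''\ge1$ is bounded,
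\[
 \Psi_j\to\psi_1\text{ in }C^1(I_\delta),\qquad\text{and}\qquad\pm\Psi_j'(\pm r_j)>\|F_j\|_{L^\infty}.
\]
To do so, approximate $\psi_1''$ uniformly on $I_\delta$ and add large bump functions supported outside $I_\delta$. Let $u_j\in H^1(\Omega_j)$ minimize
\[
 \cF_j(v)=\int_{\Omega_j}A_j(\nabla v)+\Psi_j(v)-F_jv.
\]
Then $u_j$ solves \eqref{ell} with data $\Psi_j$ and $F_j$. Testing with $(\pm u_j-r_j)_+$ gives $|u_j|\le r_j\le1-\delta/2$, so Lemma \ref{key} applies. Thus $\nabla u_j$ and $V_j=A_j'(\nabla u_j)$ are bounded in $L^6(\Omega_j)$, and $w_j=F_j-\Psi_j'(u_j)$ is bounded in $L^3(\Omega_j)$. Along a subsequence we have, on $\Omega$,
\[
 u_j\to u\text{ a.e.\ and weakly in }W^{1,6},\qquad V_j\wto V\text{ in }L^6,\qquad w_j\wto w\text{ in }L^3,
\]
with $u\in\cK_\delta$. Let $\pi$ be the projection onto $I_\delta$. By convexity, $\Psi_j(r)\ge\psi_1(\pi r)-o(1)$ uniformly for $|r|\le r_j$. Since $|\Omega_j\setminus\Omega|\to0$, we deduce
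\[
 \cF_F(u)\le\liminf\cF_j(u_j)\le\lim\cF_j(\ph)=\cF_F(\ph).
\]
Hence $u=\ph$ by strict convexity. The first identity in \eqref{EL} follows from the weak form of \eqref{ell}. The second holds because $w_j\to F-\psi_1'(\ph)$ a.e.\ in $\{|\ph|<1-\delta\}$.

Moreover,
\begin{equation}\label{dc}
 \int_{\Omega_j}V_j\cdot\nabla u_j=\int_{\Omega_j}w_ju_j\to\iO w\ph=\iO V\cdot\nabla\ph.
\end{equation}
For $p\in L^2(\Omega;\R^d)$ we may therefore pass to the limit in
$\iO A_j(p)\ge\iO A_j(\nabla u_j)+V_j\cdot(p-\nabla u_j)$,
using lower semicontinuity. This shows $V\in\partial A(\nabla\ph)$ a.e.

The weights $\rho(u_j)$ converge a.e.\ and are bounded away from zero for fixed $\delta$. So the left sides of \eqref{e1}--\eqref{e3} are lower semicontinuous. On the right sides, $\cD$ and $\int\sigma^2\nabla F_j\cdot\nabla u_j$ converge, and \eqref{dc} gives $\limsup\int_{\Omega_j}|\nabla u_j|^2\le C\iO|\nabla\ph|^2$.
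\end{proof}

\subsection{Uniform bounds}
From now on, $C$ may depend on all the data of \eqref{sys}, but not on $\delta$. Let $V^k$ and $w^k$ be given by Proposition \ref{obst} for \eqref{s2}. We denote by $\ph_\delta$, $\ph_\delta^-$, $\mu_\delta$, $V_\delta$, $w_\delta$ the functions equal to $\ph^k$, $\ph^{k-1}$, $\mu^k$, $V^k$, $w^k$ on $((k-1)\tau,k\tau]$. Let $\hat\ph_\delta$ be the piecewise affine interpolant of the $\ph^k$, and put
\[
 G_\delta=\sqrt{b(\ph_\delta)}\,\nabla\mu_\delta,\qquad J_\delta=-\sqrt{b(\ph_\delta)}\,G_\delta,\qquad\omega_\delta=\rho(\ph_\delta)^{(m-1)/3}w_\delta.
\]
Since $\cE(\ph^0)\to\cE(\ph_0)$ as $\delta\to0$, \eqref{den} and \eqref{s1} give
\begin{equation}\label{u1}
 \max_k\|\ph^k\|_{H^1(\Omega)}+\|G_\delta\|_{L^2(Q)}+\sqrt\tau\,\|\mu_\delta\|_{L^2(Q)}
 +\|\partial_t\hat\ph_\delta\|_{L^2(0,T;H^1(\Omega)^*)}\le C.
\end{equation}
By (A4) and \eqref{u1}, the quantities $\cD^k=1+\iO\rho(\ph^k)^m|\nabla F^k|^2$ satisfy
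\begin{equation}\label{Dk}
 \tau\sum_k\cD^k\le C+C\|G_\delta\|_{L^2(Q)}^2\le C.
\end{equation}
Proposition \ref{obst} therefore yields
\begin{equation}\label{u2}
 \int_Q\rho(\ph_\delta)^{m-4}|\nabla\ph_\delta|^6+|\omega_\delta|^3\le C.
\end{equation}
In particular, $\nabla\ph_\delta$ and $V_\delta$ are bounded in $L^6(Q)$.

\subsection{Passing to the limit}
All limits are taken along a subsequence $\delta\to0$. By \eqref{u1} and \cite[Corollary 4]{Si}, $\hat\ph_\delta\to\ph$ in $C([0,T];L^2(\Omega))$. Hence $\ph_\delta$ and $\ph_\delta^-$ converge to $\ph$ in $L^2(\Omega)$ uniformly in time, and we may assume that they converge a.e.\ in $Q$. In particular, $|\ph|\le1$ and $\ph(0)=\ph_0$. We may further assume
\begin{gather*}
 \nabla\ph_\delta\wto\nabla\ph\quad\text{and}\quad V_\delta\wto V\quad\text{in }L^6(Q),\qquad G_\delta\wto G\quad\text{in }L^2(Q),\\
 \omega_\delta\wto\omega\quad\text{and}\quad V_\delta\cdot\nabla\ph_\delta\wto\overline\Gamma\quad\text{in }L^3(Q).
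\end{gather*}
We will repeatedly use that weak convergence is preserved under multiplication by a uniformly bounded, a.e.\ convergent sequence.

Define $J=-\sqrt{b(\ph)}\,G$. Define $w=\rho(\ph)^{(1-m)/3}\omega$ on $P$ and $w=0$ elsewhere. Then $J_\delta\wto J$ in $L^2(Q)$, and $J=0$ outside $P$. As $\tau\mu_\delta\to0$ in $L^2(Q)$, \eqref{s1} gives \eqref{wf1}. The bound \eqref{bernis} follows from \eqref{u2}: apply lower semicontinuity with the bounded weight $(\rho+\eps)^{m-4}$, and then let $\eps\to0$.

If $g$ is continuous and $|g|\le C\rho$, then $g\rho^{(1-m)/3}$ is continuous on $[-1,1]$ and vanishes at $\pm1$. Consequently,
\begin{equation}\label{gw}
 g(\ph_\delta)w_\delta\wto g(\ph)w\quad\text{in }L^3(Q).
\end{equation}

\step{The anisotropic term}
By \eqref{u2} and H\"older's inequality,
\[
 \int_{Q\setminus P}|\nabla\ph_\delta|^2\le C\Big(\int_{Q\setminus P}\rho(\ph_\delta)^{(4-m)/2}\Big)^{2/3}\to0.
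\]
So $\nabla\ph$, $V$ and $\overline\Gamma$ vanish outside $P$. For $\vartheta\in C^\infty(\overline Q)$, test \eqref{EL} with $\vartheta\rho(\ph_\delta)(\ph_\delta-\ph)$:
\[
 \int_Q\vartheta\rho(\ph_\delta)V_\delta\cdot\nabla(\ph_\delta-\ph)
 =\int_Q(\ph_\delta-\ph)\Big[\vartheta\rho(\ph_\delta)w_\delta-V_\delta\cdot\nabla\big(\vartheta\rho(\ph_\delta)\big)\Big].
\]
The bracket is bounded in $L^3(Q)$, so the right side tends to zero. Thus $\overline\Gamma=V\cdot\nabla\ph$ on $P$, and hence on all of $Q$. As in the argument following \eqref{dc}, this implies $V\in\partial A(\nabla\ph)$ a.e. In particular,
\begin{equation}\label{Aconv}
 2A(\nabla\ph_\delta)=V_\delta\cdot\nabla\ph_\delta\wto V\cdot\nabla\ph=2A(\nabla\ph)\quad\text{in }L^3(Q).
\end{equation}
Now test \eqref{EL} with $g(\ph_\delta)\vartheta$, where $g\in C^1([-1,1])$ and $g(\pm1)=0$. By \eqref{gw} and \eqref{Aconv} we obtain the time-integrated form of \eqref{wf2}. Density and separability give \eqref{wf2} as stated.

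\step{The flux}
Let $g\in C_c^1((-1,1))$, and let $\delta$ be so small that $\operatorname{supp}g$ lies in the interior of $I_\delta$. Wherever $\ph_\delta\in\operatorname{supp}g$, \eqref{EL} gives $\mu_\delta=w_\delta+\psi_1'(\ph_\delta)-K\ph_\delta^-$. Hence $g(\ph_\delta)\mu_\delta\wto g(\ph)\mu$ in $L^3(Q)$, and $g'(\ph_\delta)\mu_\delta$ is bounded in $L^3(Q)$. It follows that
\[
 \nabla\big(g(\ph_\delta)\mu_\delta\big)=\frac{g(\ph_\delta)}{\sqrt{b(\ph_\delta)}}G_\delta+g'(\ph_\delta)\mu_\delta\nabla\ph_\delta
\]
is bounded in $L^2(Q)$. So $g(\ph_\delta)\mu_\delta\wto g(\ph)\mu$ in $L^2(0,T;H^1(\Omega))$.

Choose $\tilde g\in C_c^1((-1,1))$ equal to one near $\operatorname{supp}g$. Passing to the limit in
\[
 g(\ph_\delta)\nabla\big(\tilde g(\ph_\delta)\mu_\delta\big)=\frac{g(\ph_\delta)}{\sqrt{b(\ph_\delta)}}G_\delta
\]
gives $g(\ph)\nabla(\tilde g(\ph)\mu)=-g(\ph)J/b(\ph)$. The product rule for $g(\ph)\mu=g(\ph)\cdot\tilde g(\ph)\mu$ now yields \eqref{wf3}.

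\step{The energy inequality}
The functions $t\mapsto\cE(\ph_\delta(t))$ are nonincreasing and uniformly bounded. By Helly's theorem we may assume that they converge pointwise. By \eqref{Aconv}, the limit equals $\cE(\ph(t))$ for a.e.\ $t$. Let $t_1$ be such a time, or let $t_1=0$ with $\ph_\delta(0):=\ph^0$. Summing \eqref{den} gives
\[
 \cE(\ph_\delta(t_2))+\int_{t_1+\tau}^{t_2}\iO|G_\delta|^2\le\cE(\ph_\delta(t_1)).
\]
For every $t_2$ we have $\ph_\delta(t_2)\wto\ph(t_2)$ in $H^1(\Omega)$. Since $|J|^2/b(\ph)=|G|^2$ on $P$, lower semicontinuity gives \eqref{energy}.

\step{The boundary condition}
Define
\begin{equation}\label{geps}
 g_\eps=\chi(\rho/\eps)\in C_c^\infty((-1,1)),\qquad\text{so that}\qquad|g_\eps'|\le C\eps^{-1}\mathbf 1_{\{\eps\le\rho\le2\eps\}}.
\end{equation}
Let $\zeta_\eps=(1-\sigma/\eps)_+$, and note that $|\Omega\cap\{\sigma<\eps\}|\le C\eps$. Fix a time at which \eqref{wf2} holds and the spatial integral in \eqref{bernis} is finite. Using $g_\eps$ and $\xi\zeta_\eps$ in \eqref{wf2}, we find
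\begin{align*}
 \iO\xi V\cdot\nabla\zeta_\eps
 &=\iO(1-g_\eps(\ph))\,\xi V\cdot\nabla\zeta_\eps+\iO\zeta_\eps g_\eps(\ph)w\xi\\
 &\quad-\iO\zeta_\eps g_\eps'(\ph)\,\xi V\cdot\nabla\ph-\iO\zeta_\eps g_\eps(\ph)V\cdot\nabla\xi.
\end{align*}
By \eqref{bernis} and H\"older's inequality, the four terms on the right are respectively of order
\[
 \eps^{-1}\eps^{\frac{4-m}6}\eps^{\frac56}=\eps^{\frac{3-m}6},\qquad
 \eps^{-\frac{(m-1)_+}3}\eps^{\frac23},\qquad
 \eps^{-1}\eps^{\frac{4-m}3}\eps^{\frac23}=\eps^{\frac{3-m}3},\qquad\eps^{\frac56}.
\]
All of them tend to zero because $m<3$. This proves \eqref{bc} and completes the proof of Theorem \ref{thm1}. \qed

\section{Further properties of the solution}
We now prove Theorem \ref{thm2}.

\step{Proof of (i)}
For $m\le1$, \eqref{bernis} shows that $w$ and $|\nabla\ph|^2/\rho(\ph)$ belong to $L^3(P)$. With $g_\eps$ from \eqref{geps},
\[
 |g_\eps'(\ph)V\cdot\nabla\ph|\le C\frac{|\nabla\ph|^2}{\rho(\ph)}\mathbf 1_{\{0<\rho(\ph)\le2\eps\}}.
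\]
Since $w$ and $V$ vanish outside $P$, we may let $\eps\to0$ in \eqref{wf2} for $g=g_\eps$. This gives \eqref{wf2} for $g\equiv1$.

\step{Proof of (ii)}
By \eqref{e2} and \eqref{Dk}, $\Theta'(\ph_\delta)D^2\ph_\delta$ is bounded in $L^3(0,T;L^2(\Omega))$. Since $|\Theta''|\le C\rho^{(m-4)/3}$, \eqref{u2} bounds $\Theta''(\ph_\delta)\nabla\ph_\delta\otimes\nabla\ph_\delta$ in $L^3(Q)$. As $\Theta$ is continuous on $[-1,1]$, the sequence $\Theta(\ph_\delta)$ is bounded in $L^3(0,T;H^2(\Omega))$ and converges a.e.\ to $\Theta(\ph)$. If $m\le1$, then $\Theta'\ge1$, so $\ph_\delta$ itself is bounded in that space.

\step{Proof of (iii)}
Take $g=bg_\eps$ in \eqref{wf3} and subtract the gradient of $(g\psi')(\ph)$:
\[
 \nabla\big(g(\ph)w\big)=g'(\ph)w\nabla\ph-g_\eps(\ph)J-g(\ph)\psi''(\ph)\nabla\ph.
\]
By (A5), $|g'|\le C\rho^{m-1}$ uniformly in $\eps$, and $g'\to b'$ on $(-1,1)$. Since $m\ge1$, we have $\rho(\ph)^{m-1}|w||\nabla\ph|\le|\omega||\nabla\ph|\in L^2(Q)$. Dominated convergence therefore gives $b(\ph)w\in L^2(0,T;H^1(\Omega))$ and
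\[
 J=-\nabla\big(b(\ph)w\big)+b'(\ph)w\nabla\ph-b(\ph)\psi''(\ph)\nabla\ph.
\]
Multiplying by $\eta$ and integrating by parts yields \eqref{eg}.

\step{Proof of (iv)}
We localize the entropy estimate of \cite{EG,GKS}. Put $y_k=\iO\sigma^2\Phi(\ph^k)$. By convexity, $y_0\le C\iO\Phi(\ph_0)$. Testing \eqref{s1} with $\sigma^2\Phi'(\ph^k)$ and using convexity again gives
\[
 \frac{y_k-y_{k-1}}\tau+\iO\sigma^2\nabla\mu^k\cdot\nabla\ph^k
 \le\iO\big(2\sigma b(\ph^k)|\nabla\mu^k|+\tau\sigma^2|\mu^k|\big)|\Phi'(\ph^k)|.
\]
Under (A5) we have $b(\Phi')^2\le C(1+\Phi)$. Indeed, the left side is bounded for $m\le2$, and for $m>2$ both sides are comparable to $\rho^{2-m}$ near $\pm1$. Recall that $\nabla\mu^k=\nabla F^k-K\nabla\ph^{k-1}$. By \eqref{e3}, \eqref{u1} and the choice of $\tau$,
\[
 \frac{y_k-y_{k-1}}\tau+c\iO\sigma^2|D^2\ph^k|^2\le C(1+y_k)+C\iO\big(b(\ph^k)|\nabla\mu^k|^2+\tau|\mu^k|^2\big).
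\]
For small $\tau$, the discrete Gronwall lemma and \eqref{u1} bound $\sigma D^2\ph_\delta$ in $L^2(Q)$. Hence $\sigma D^2\ph\in L^2(Q)$.

On the torus $\sigma\equiv1$, and so $V=A'(\nabla\ph)\in L^2(0,T;H^1(\Omega))$. Then \eqref{wf2} gives $w=-\dv V$ a.e.\ on $P$. Outside $P$ we have $V=0$, and thus $\dv V=0=w$ a.e. \qed

\section*{Appendix: Smoothing and optimality}
\renewcommand{\thesection}{A}
\setcounter{theorem}{0}
\setcounter{equation}{0}

\begin{lemma}\label{smooth}
Assume (A1) and (A2).
\begin{enumerate}[label=\textnormal{(\alph*)},leftmargin=*]
\item There are smooth, uniformly bounded open sets $\Omega_j\supset\Omega$ with $|\Omega_j\setminus\Omega|\to0$, and a field $X\in C_c^\infty(\R^d;\R^d)$, such that on $\partial\Omega_j$
\[
 X\cdot\nu\ge0\qquad\text{and}\qquad-z\cdot D\nu\,z\le(X\cdot\nu)|z|^2\quad\text{for all tangent vectors }z.
\]
If $\Omega$ is convex, one can take $X=0$. On the torus we set $\Omega_j=\Omega$ and $X=0$.
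\item There are positively two-homogeneous functions $A_j\in C^\infty(\R^d\setminus\{0\})$ with $A_j''>0$ and $c|p|^2\le A_j(p)\le C|p|^2$, which converge to $A$ uniformly on the unit sphere. If $A$ is strongly convex, then $A_j''\ge cI$. If $A\in C^{1,1}$, then $A_j''\le CI$. The constants do not depend on $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $\Omega$ is convex, let $h=\dist(\cdot,\Omega)$. Otherwise, let $h\in C^{1,1}(\R^d)$ be negative in $\Omega$, positive outside $\overline\Omega$ and equal to one far away, with $\nabla h\ne0$ on $\partial\Omega$. Let $h_j$ be mollifications of $h$, and for large $j$ put
\[
 \Omega_j=\{h_j<2\|h_j-h\|_{L^\infty}+1/j\}.
\]
In the first case these sets are smooth and convex. In the second case $|\nabla h_j|\ge c$ and $|D^2h_j|\le C$ on $\partial\Omega_j$, so the curvatures are uniformly bounded. We then take for $X$ a large multiple of a smooth field that is uniformly close to $\nabla h$.

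(b) Let $\eta_j$ be a smooth probability density on the $d\times d$ matrices, supported where the operator norm of $H-I$ is less than $1/(2j)$. Put
\[
 A_j(p)=\int A(Hp)\,\eta_j(H)\,dH+\frac{|p|^2}j.
\]
Near $p_0\ne0$ write $p=R(p)p_0$, where $R(p)=I+(p-p_0)\otimes p_0/|p_0|^2$. The substitution $H\mapsto HR(p)^{-1}$ moves the dependence on $p$ into the density, so $A_j$ is smooth there. The other properties follow from $\frac12|p|\le|Hp|\le\frac32|p|$ and from $H\to I$.
\end{proof}

The range of exponents in \eqref{model} cannot be enlarged, even for the isotropic energy in one dimension.

\begin{proposition}\label{sharp}
If $0<m\le\frac12$ or $m\ge3$, there is no constant $C$ such that
\[
 \int_0^4\rho(u)^{m-4}|u'|^6\le C\Big(1+\int_0^4\rho(u)^m|u'''|^2\Big)
\]
for all smooth $4$-periodic functions $u$ with $|u|<1$.
\end{proposition}

\begin{proof}
For $m\le\frac12$, take $u=(1-\eps)\cos(\pi x/2)$. The right side stays bounded as $\eps\to0$. The left side diverges by Fatou's lemma, because $|\sin(\pi x/2)|^{2m-2}$ is not integrable.

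For $m\ge3$, let $z$ be the $4$-periodic function equal to $1-|x|$ on $[-2,2]$, and let $u_\eps$ be its mollification at scale $\eps$ with an even kernel. Then $|u_\eps|<1$. At distance greater than $\eps$ from the corners, $u_\eps=z$. Near the corners, $\rho(u_\eps)\le C\eps$ and $|u_\eps'''|\le C\eps^{-2}$. So the integral on the right is $O(\eps^{m-3})$, while the left side is at least $\int_\eps^1\rho(1-x)^{m-4}\,dx$. For $m=3$ this lower bound diverges. For $m>3$ it stays bounded away from zero. In that case we replace $u_\eps(x)$ by $u_\eps(kx)$ with $k\in\mathbb N$, which multiplies both integrals by $k^6$, and let first $\eps\to0$ and then $k\to\infty$.
\end{proof}

{\footnotesize
\begin{thebibliography}{99}
\bibitem{ACCFM} C.~A. Antonini, A. Cianchi, G. Ciraolo, A. Farina and V. Maz'ya, Global second-order estimates in anisotropic elliptic problems, arXiv:2307.03052.
\bibitem{Be} F. Bernis, Integral inequalities with applications to nonlinear degenerate parabolic equations, in: Nonlinear Problems in Applied Mathematics, SIAM, 1996, 57--65.
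\bibitem{CEN} J.~W. Cahn, C.~M. Elliott and A. Novick-Cohen, The Cahn--Hilliard equation with a concentration dependent mobility: motion by minus the Laplacian of the mean curvature, European J. Appl. Math. 7 (1996), 287--301.
\bibitem{CGR} M. Conti, A. Giorgini and G. Ricchi, Global weak solutions to the Cahn--Hilliard equation with degenerate mobility and singular diffusion, arXiv:2608.06371.
\bibitem{DD} S. Dai and Q. Du, Weak solutions for the Cahn--Hilliard equation with degenerate mobility, Arch. Ration. Mech. Anal. 219 (2016), 1161--1184.
\bibitem{DF} N. De Nitti and J. Fischer, Sharp criteria for the waiting time phenomenon in solutions to the thin-film equation, arXiv:1907.05342.
\bibitem{Dz} M. Dziwnik, Existence of solutions to an anisotropic degenerate Cahn--Hilliard-type equation, Commun. Math. Sci. 17 (2019).
\bibitem{EP} C. Elbar and A. Poiatti, Weak solutions and sharp interface limit of the anisotropic Cahn--Hilliard equation with disparate mobility and inhomogeneous potential, arXiv:2502.11849.
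\bibitem{EG} C.~M. Elliott and H. Garcke, On the Cahn--Hilliard equation with degenerate mobility, SIAM J. Math. Anal. 27 (1996), 404--423.
\bibitem{GKNZ} H. Garcke, P. Knopf, R. N\"urnberg and Q. Zhao, A diffuse-interface approach for solid-state dewetting with anisotropic surface energies, J. Nonlinear Sci. 33 (2023), Paper 34.
\bibitem{GKS} H. Garcke, P. Knopf and A. Signori, The anisotropic Cahn--Hilliard equation with degenerate mobility: Existence of weak solutions, arXiv:2502.13799.
\bibitem{GKW} H. Garcke, P. Knopf and J. Wittmann, The anisotropic Cahn--Hilliard equation: regularity theory and strict separation properties, arXiv:2305.18255.
\bibitem{Gr} G. Gr\"un, On Bernis' interpolation inequalities in multiple space dimensions, Z. Anal. Anwend. 20 (2001), 987--998.
\bibitem{LU} O.~A. Ladyzhenskaya and N.~N. Ural'tseva, Linear and Quasilinear Elliptic Equations, Academic Press, 1968.
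\bibitem{Li} G.~M. Lieberman, Boundary regularity for solutions of degenerate elliptic equations, Nonlinear Anal. 12 (1988), 1203--1219.
\bibitem{LN} C. Lienstromberg and K. Nik, Bernis estimates for higher-dimensional doubly-degenerate non-Newtonian thin-film equations, arXiv:2412.15883.
\bibitem{Mu} K. Murai, The evolution variational inequality for weighted Wasserstein metrics in non-convex bounded domains, arXiv:2605.13420.
\bibitem{Si} J. Simon, Compact sets in the space $L^p(0,T;B)$, Ann. Mat. Pura Appl. 146 (1987), 65--96.
\bibitem{TC} J.~E. Taylor and J.~W. Cahn, Linking anisotropic sharp and diffuse surface motion laws via gradient flows, J. Stat. Phys. 77 (1994), 183--197.
\end{thebibliography}}

\end{document}
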